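\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\Op}{O_{\mathsf P}}
\newcommand{\op}{o_{\mathsf P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Bootstrap inference in heteroscedastic functional linear regression\\ with nearly as many components as observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For functional linear regression with heteroscedastic errors, Yeon, Dai and Nordman proved a central limit theorem for the estimated mean response at a new regressor, together with the consistency of a debiased paired bootstrap. Their truncation level $h$ must satisfy $h^7(\log h)^6=o(n)$, the eigenvalues must be well separated, and the slope must be very smooth. We prove both results for $h^2=o(n)$ when the principal component scores have bounded fourth moments and the eigenvalues decay regularly, with ties allowed. Under a small-ball condition and a square-integrable conditional variance, the range extends to $h=o(n)$. The only requirement on the slope is that its truncation bias be negligible. We also show that the central limit theorem can fail when $h/n$ has a positive limit, and that the bias condition is necessary up to an arbitrarily small relative change in $h$.

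\medskip\noindent\textit{Keywords:} asymptotic normality, paired bootstrap, principal component regression, scalar-on-function regression, wild bootstrap.
\end{abstract}

\section{Introduction}

For least squares with a given set of covariates, the reach of resampling is well understood. The paired bootstrap handles heteroscedastic errors \cite{F81} and remains valid when the number of covariates is almost of the order of the sample size $n$ \cite{M93}. It breaks down when the two are proportional \cite{EP18}. In a functional linear regression model (FLRM), the covariates used by functional principal component regression (FPCR) are the first $h$ \emph{estimated} principal components. Existing distribution theory controls these by perturbation arguments that allow only a small power of $n$ for $h$.

Under homoscedasticity, Cardot, Mas and Sarda \cite{CMS07} proved a central limit theorem (CLT) for the prediction at a random regressor when $h^5(\log h)^4=o(n)$. Residual bootstrap theory followed in \cite{GM11,YDN23}. Crambes and Mas \cite{CM13} reached $(h\log h)^2=o(n)$ in the CLT when the scores have moments of all orders. Recently Yeon \cite{Y26} treated an operator-scaled statistic, still under homoscedasticity and an eigengap condition. His bootstrap approximation needs $h^4(\log h)^2=o(n)$, and his Gaussian approximation needs $h=o(n^{1/w})$ for some $w>6$. Hucker and Wahl \cite{HW23} allow $h$ up to a multiple of $n$ for sub-Gaussian regressors, but obtain risk bounds and not limit laws.

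The closest work is that of Yeon, Dai and Nordman \cite{YDN24}. They gave the first CLT under heteroscedasticity and introduced the debiased paired bootstrap (PB) studied here; a wild bootstrap followed in \cite{YDNwild}. The theorems of \cite{YDN24} require $h^7(\log h)^6=o(n)$ and $\sum_{j\le h}\delta_j^{-2}=o(n)$, where $\delta_j$ are the eigengaps. They also require the Fourier coefficients of the slope to be $o(j^{-3})$.

We establish the CLT and the consistency of PB for $h^2=o(n)$ under fourth moments of the scores, and for $h=o(n)$ under two further mild conditions. No individual eigengap enters, and the smoothness assumption is replaced by the bare requirement that squared bias be small relative to variance. To our knowledge, the range $h=o(n)$ is new for this CLT even with Gaussian regressors and homoscedastic errors. For the CLT, neither end of the range can be improved in general.

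Section~\ref{s2} sets up the model and the bootstrap. Section~\ref{s3} states the results and compares their assumptions with those of \cite{YDN24}. Section~\ref{s4} lists open questions. All proofs are in the Appendix.

\section{The model and the bootstrap}\label{s2}

\subsection{FLRMs and the FPCR estimator}

Let $\HH$ be an infinite-dimensional separable Hilbert space. We observe independent copies $(X_i,Y_i)$, $i\le n$, of
\[
Y=\alpha+\ip{\beta}{X}+\e,\qquad \E[\e|X]=0,\qquad \sigma^2(X)\equiv\E[\e^2|X],
\]
where $\beta\in\HH$. The covariance operator $\Gamma$ of $X$ is assumed injective. Its eigenvalues are $\g_1\ge\g_2\ge\dots>0$, its eigenfunctions are $\phi_j$, and the scores are $\xi_j\equiv\g_j^{-1/2}\ip{X-\E X}{\phi_j}$. The target is $\mu(X_0)\equiv\alpha+\ip{\beta}{X_0}$, where $X_0$ is a copy of $X$ independent of the data.

For a non-negative compact operator $B$, let $\g_j(B)$ be its $j$-th largest eigenvalue. Let $P_j(B)$ project onto its first $j$ eigenfunctions, and put $Q_j(B)\equiv I-P_j(B)$. Ties may be broken by any measurable rule that does not use the responses. Let $B_j^{-1}$ invert $B$ on the range of $P_j(B)$ and vanish on its complement. All truncated inverses below exist with probability tending to one.

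With $\hat\Gamma$ and $\hat\Delta$ the centered sample covariance and cross-covariance (divisor $n$), the FPCR estimators at level $j$ are
\[
\hat\beta_j\equiv\hat\Gamma_j^{-1}\hat\Delta,\qquad \hat\mu_j(x)\equiv\bar Y+\ip{\hat\beta_j}{x-\bar X}.
\]
Three levels appear, all depending on $n$: $h$ for the estimator, $k$ for the residuals $\hat\e_i\equiv Y_i-\hat\mu_k(X_i)$, and $g$ for the bootstrap centering. The scaling is
\[
s_h(x)\equiv\E\big[\e^2\ip{X-\E X}{\Gamma_h^{-1}(x-\E X)}^2\big].
\]
Its estimator $\hat s_h(x)$ is the sample variance of $\hat\e_i\ip{X_i-\bar X}{\hat\Gamma_h^{-1}(x-\bar X)}$, $i\le n$. These are the scalings of \cite{YDN24}, except that we center $X$ and $X_i$, as is needed when $\E X\ne0$.

\subsection{The paired bootstrap}

Draw $n$ pairs $(X_i^*,Y_i^*)$ with replacement from the data, and let stars denote their sample moments. Following \cite{YDN24}, put $\hat U_g\equiv\hat\Delta-\hat\Gamma\hat\beta_g$ and
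\[
\hat\beta_j^*\equiv(\hat\Gamma_j^*)^{-1}(\hat\Delta^*-\hat U_g),\qquad \hat\mu_j^*(x)\equiv\bar Y^*+\ip{\hat\beta_j^*}{x-\bar X^*}.
\]
The scaling $\hat s_h^*(x)$ is computed like $\hat s_h(x)$ from the resample, with residuals $Y_i^*-\hat\mu_k^*(X_i^*)$. We write $\pr^*$ for probability given the data.

\section{Distributional results}\label{s3}

\subsection{CLT for the mean response}

We use the following conditions.
\begin{itemize}
\item[(C1)] $\sup_j\E\xi_j^4<\infty$, $\E\e^2<\infty$, and $\{\e^2\xi_j^2\}_{j\ge1}$ is uniformly integrable.
\item[(C2)] $\sum_{l>j}\g_l=O(j\g_j)$, and $\limsup_{j\to\infty}\g_{\lceil cj\rceil}/\g_j<1$ for every $c>1$.
\item[(C3)] $h/s_h(X_0)=\Op(1)$.
\item[(C4)] $h\to\infty$, and one of the following holds:
\begin{itemize}
\item[(a)] $h^2/n\to0$;
\item[(b)] $h/n\to0$, $\E\sigma^4(X)<\infty$, and there is $\kappa\in(0,1]$ with $\E|\ip{X-\E X}{v}|\ge\kappa\|\Gamma^{1/2}v\|$ for all $v\in\HH$.
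\end{itemize}
\item[(C5)] $n\sum_{j>\theta h}\g_j\ip{\beta}{\phi_j}^2=o(h)$ for some $\theta\in(0,1)$.
\item[(C6)] $k\to\infty$, and either $k=O(h)$ or $k^2/n\to0$.
\end{itemize}
Given bounded $\E\xi_j^4$, the rest of (C1) holds whenever $\E\sigma^4(X)<\infty$ (Appendix~\ref{aD}). Condition (C2) holds if $\g_j$ is regularly varying with index below $-1$, or if $j^a\g_j$ is eventually non-increasing for some $a>1$. It thus covers polynomial and exponential decay, and it allows repeated eigenvalues such as those of a stationary periodic process. The small-ball inequality in (C4)(b) holds for Gaussian regressors and their scale mixtures. By H\"older's inequality, it also holds for independent scores with bounded fourth moments.

\begin{thm}\label{t1}
Suppose that (C1)--(C5) hold, and let $\Phi$ be the standard normal distribution function.
\begin{itemize}
\item[(i)] As $n\to\infty$,
\[
\sup_{y}\Big|\pr\Big(\sqrt{n/s_h(X_0)}\,\{\hat\mu_h(X_0)-\mu(X_0)\}\le y\,\Big|\,X_0\Big)-\Phi(y)\Big|\xrightarrow{\pr}0 .
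\]
\item[(ii)] If (C6) also holds, then $\hat s_h(X_0)/s_h(X_0)\xrightarrow{\pr}1$, and (i) holds with $\hat s_h$ in place of $s_h$.
\end{itemize}
\end{thm}

\begin{rem}
If $h$ is at least of order $\sqrt n$, then (C5) holds for every $\beta\in\HH$, because $j\g_j\to0$. Under (C4)(b), the choice $h=\lceil\sqrt n\rceil$ therefore needs no smoothness of the slope at all.
\end{rem}

\subsection{Consistency of the paired bootstrap}

Consider the statistic and its bootstrap version
\[
T_n\equiv\sqrt{n/\hat s_h(X_0)}\,\{\hat\mu_h(X_0)-\mu(X_0)\},\qquad
T_n^*\equiv\sqrt{n/\tilde s}\,\{\hat\mu_h^*(X_0)-\hat\mu_g(X_0)\},
\]
where $\tilde s$ is either $\hat s_h^*(X_0)$ or $\hat s_h(X_0)$.

\begin{thm}\label{t2}
Suppose that (C1)--(C6) hold, that $g\to\infty$, and that $\limsup g/h\le1$. Then, for both choices of $\tilde s$,
\[
\sup_y\big|\pr^*(T_n^*\le y\,|\,X_0)-\pr(T_n\le y\,|\,X_0)\big|\xrightarrow{\pr}0 .
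\]
\end{thm}

The bootstrap needs no moments beyond those in Theorem~\ref{t1}. The level $g$ may diverge arbitrarily slowly and need not satisfy (C5).

\begin{eg}\label{ex}
Take the model of \cite[Example~1]{YDN24}. There $\xi_j=\xi W_j$, where the $W_j$ are independent standard normal variables and $\xi$ is independent of them. The conditional variance is $\sigma^2(X)=\sum_j\rho_j^2\ip{X}{\phi_j}^2$ with $0<\sum_j\g_j\rho_j^2<\infty$, and $\E X=0$. Suppose $\xi\ne0$ almost surely and $\E\xi^4<\infty$. Let $\g_j-\g_{j+1}\asymp j^{-a}$ and $|\ip{\beta}{\phi_j}|\asymp j^{-b}$, with $a>2$ and $b>1/2$. Then (C1)--(C5) hold whenever
\[
n^{1/(a+2b-1)}\ll h\ll n .
\]
For $h\asymp n^{1/v}$ this is the range $1<v<a+2b-1$, which is never empty. The range in \cite{YDN24} is $\max\{7,2a+1\}<v<a+2b-1$, and their example assumes $\E\xi^{10}<\infty$.
\end{eg}

The same range is available for a wild bootstrap of the kind studied in \cite{YDNwild}. Let $\omega_i$ be iid with mean $0$ and variance $1$, independent of everything else. Let $\hat\mu_h^\dagger$ be the FPCR fit to the pairs $(X_i,\hat\mu_g(X_i)+\omega_i\hat\e_i)$.

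\begin{cor}\label{c1}
Under (C1)--(C6) and for any $g\le h$, the conclusion of Theorem~\ref{t2} holds with $T_n^*$ replaced by $\sqrt{n/\hat s_h(X_0)}\{\hat\mu_h^\dagger(X_0)-\hat\mu_g(X_0)\}$.
\end{cor}

\subsection{Limits on the truncation level}

\begin{prop}\label{p1}
Let $X$ be Gaussian and satisfy (C2), and let $\e$ be standard normal and independent of $X$. The conclusion of Theorem~\ref{t1}(i) is false in each of the following cases.
\begin{itemize}
\item[(i)] $h\to\infty$, $h/n\to0$, and $\limsup\,(n/h)\sum_{j>\theta h}\g_j\ip{\beta}{\phi_j}^2>0$ for some $\theta>1$.
\item[(ii)] $h/n\to c\in(0,1)$, $\beta=0$, and $\g_{j+1}/\g_j\to0$.
\end{itemize}
\end{prop}

Thus the bias condition is sufficient if it holds for one $\theta<1$, and in this model it is necessary for every $\theta>1$. In case (ii), every assumption of Theorem~\ref{t1}(i) holds except $h/n\to0$.

\subsection{Discussion of the assumptions and the proof}

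In the labels of \cite{YDN24}, the first part of (C1) is their (A2), and (C3) is their (A6). Our condition (C6) is weaker than the requirement $k^4(\log k)^2=o(n)$ of their bootstrap theorem. Their bias assumptions imply (C5). Indeed, they give $n=O(h^u)$ and $\ip{\beta}{\phi_j}^2=O(j^{1-u})$ for some $u>7$, and $j\g_j\to0$. Their eigengap condition (A5) and their additional moment conditions for the bootstrap are dropped.

Two of our conditions are not formal consequences of theirs. First, (C2) replaces convexity of the eigenvalues. It follows from the inequalities $j\g_j\ge l\g_l$ for $l>j$ and $\sum_{l\ge j}\g_l\le(j+1)\g_j$, through which convexity is used in \cite{CMS07}. However, it excludes some convex sequences, such as the barely summable $1/(j\log^2j)$. Second, the uniform integrability in (C1) replaces their (A7)--(A8). It holds under both sufficient conditions for (A8) given in \cite{YDN24}. It also follows from (A7)--(A8) when $X\e$ and $X$ have the same covariance eigenfunctions.

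The proof does not show that $\hat\Gamma_h^{-1}$ is close to $\Gamma_h^{-1}$ in a relative operator norm, which can fail in our range. We show that their rescaled difference is bounded and has squared Hilbert--Schmidt norm $o(h)$. This suffices for two reasons. The regressor $X_0$ is spread over about $h$ directions. Moreover, given the regressors \emph{and the resampling counts}, the bootstrap estimator is affine in the original errors, which remain independent and centered.

Several tools are borrowed. Rescaling by $(\Gamma+\lambda I)^{-1/2}$ and comparing eigenspaces across a block of indices are familiar from risk bounds for principal components \cite{RW20,HW23}. Lemma~\ref{l1}(ii) is the small-ball method \cite{KM15}. Lemma~\ref{l4} uses the series solution of Sylvester's equation \cite[Section~VII.2]{B97}.

\section{Concluding remarks}\label{s4}

The debiased paired bootstrap is valid for all truncation levels between the undersmoothing threshold and $o(n)$, under the conditions above. We do not know whether the extra assumptions in (C4)(b) can be removed for $\sqrt n\le h\ll n$. Proposition~\ref{p1} concerns the CLT only. The behavior of PB when $h/n\to c>0$ remains open, although \cite{EP18} suggests that it fails. Our argument also relies on the randomness of $X_0$ and does not treat a fixed regressor.

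\appendix

\section{Preliminary lemmas}\label{aA}

Conditions (C1), (C2) and (C4) are in force in Appendices~\ref{aA}--\ref{aC}; the others are cited when used. By translation invariance we take $\E X=0$ and $\alpha=0$. The symbols $\Op$ and $\op$ refer to the joint law of the data, the resample and $X_0$. By Markov's inequality, an $\op(1)$ term is also negligible under any conditional law, in probability. Likewise, a non-negative variable whose conditional mean is $\op(a_n)$ is itself $\op(a_n)$. We write $\|\cdot\|$ for the operator norm and $T^\top$ for the adjoint.

Let $w_i\equiv1$, and let $w_i^*$ count how often pair $i$ is resampled. These counts sum to $n$, are independent of the data, and have bounded fourth moments. A superscript $\circ$ stands for either no superscript or a star. Averages such as $\bar X^\circ$ and $\bar\e^\circ$ use the weights $w_i^\circ/n$. Put
\[
\tilde X_i^\circ\equiv X_i-\bar X^\circ,\qquad A^\circ\equiv\hat\Gamma^\circ=\frac1n\sum_iw_i^\circ\tilde X_i^\circ\otimes\tilde X_i^\circ,\qquad U^\circ\equiv\frac1n\sum_iw_i^\circ\e_i\tilde X_i^\circ .
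\]
Let $\G$ be generated by $X_1,\dots,X_n$ and the counts. Given $\G$, the $\e_i$ are independent and centered, with variances $\sigma_i^2\equiv\sigma^2(X_i)$. Since $\hat\Delta^\circ=A^\circ\beta+U^\circ$ and $\hat U_g=Q_g(A)\hat\Delta$, we have
\begin{align}
\hat\beta_j&=P_j(A)\beta+A_j^{-1}U,\label{d1}\\
\hat\beta_j^*&=P_j(A^*)P_g(A)\beta+(A_j^*)^{-1}\{U^*-U+P_g(A)U+F\},\qquad F\equiv(A^*-A)Q_g(A)\beta.\label{d2}
\end{align}

Fix integers $m=O(h)$ with $m\ge2\max(h,g)$, and also $m\ge2k$ if $k=O(h)$. (Take $g=h$ when there is no bootstrap.) Put
\[
\lambda\equiv\g_m,\qquad G_B\equiv(B+\lambda I)^{1/2},\qquad G\equiv G_\Gamma,\qquad Z_i\equiv G^{-1}X_i,\qquad\tilde Z_i^\circ\equiv G^{-1}\tilde X_i^\circ .
\]
Throughout, $B$ and $B'$ denote any of $\Gamma,A,A^*$. The lemmas below also apply with $h$ replaced by any $h'\asymp h$ such that $h'\le m/2$.

We have $\|Z\|^2=\sum_j\xi_j^2\g_j/(\g_j+\lambda)$, and the coefficients sum to $O(h)$ by (C2). By convexity and (C1), $\E\|Z\|^4=O(h^2)$ and the variables $\e^2\|Z\|^2/h$ are uniformly integrable. Similarly $\E\|X\|^4<\infty$. Conditioning on the counts and taking second moments gives
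\begin{equation}\label{mom}
\|\bar Z^\circ\|^2+\|G^{-1}U^\circ\|^2=\Op(h/n),\qquad \|\bar X^\circ\|+|\bar\e^\circ|+\|B-\Gamma\|=\Op(n^{-1/2}).
\end{equation}

\begin{lem}\label{l1}
Fix $\eta\in(0,1)$ and let $r\equiv\lfloor(1-\eta)h\rfloor$.
\begin{itemize}
\item[(i)] $D^\circ\equiv G^{-1}(A^\circ-\Gamma)G^{-1}$ satisfies $\|D^\circ\|_\HS^2=\Op(h^2/n)$. Also $\|G^{-1}(B-B')\|^2=\Op(h/n)$.
\item[(ii)] $\|GG_B^{-1}\|=\Op(1)$.
\item[(iii)] There are a constant $\rho<1$ and non-random $t=t_n\ge\lambda$ with $t\to0$ such that, with probability tending to one, $\g_{h+1}(B)\le t\le\rho\g_r(B')$ and $\g_{\lfloor m/2\rfloor}(B)\ge\lambda/2$.
\item[(iv)] $\|tB_r^{-1}\beta\|=\op(1)$, and $\|Q_j(B)\beta\|=\op(1)$ for any $j=j_n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $D^\circ=n^{-1}\sum_iw_i^\circ\{Z_i\otimes Z_i-\E[Z\otimes Z]\}-\bar Z^\circ\otimes\bar Z^\circ$. Given the counts, the summands are independent and centered. The first claim follows from $\E\|Z\|^4=O(h^2)$ and \eqref{mom}. The second follows in the same way from $\E[\|Z\|^2\|X\|^2]=O(h)$.

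(ii) Let $B=A^\circ$, so that $G_B^2=G(I+D^\circ)G$. Under (C4)(a), $\|D^\circ\|=\op(1)$ and the claim follows. Under (C4)(b), let
\[
S\equiv\sup_{\|u\|\le1}\Big|\frac1n\sum_iw_i^\circ\big(|\ip{Z_i}{u}|-\E|\ip{Z}{u}|\big)\Big| .
\]
For independent random signs $\varsigma_i$ and bounded $\mathcal T\subset\mathbb R^n$, the contraction inequality \cite[Theorem~4.12]{LT91} gives $\E\sup_{a\in\mathcal T}|\sum\varsigma_i|a_i||\le2\E\sup_{a\in\mathcal T}|\sum\varsigma_ia_i|$. Applying it after symmetrization, given the counts, yields $\E S\le4\E\|n^{-1}\sum\varsigma_iw_i^\circ Z_i\|=O(\sqrt{h/n})$. For all $v$ with $\|Gv\|=1$,
\[
\|B^{1/2}v\|\ge\frac1n\sum_iw_i^\circ|\ip{\tilde X_i^\circ}{v}|\ge\kappa\|\Gamma^{1/2}v\|-S-\|\bar Z^\circ\| .
\]
Adding $\lambda^{1/2}\|v\|$ to both sides gives $\sqrt2\|G_Bv\|\ge\kappa-S-\|\bar Z^\circ\|=\kappa-\op(1)$, uniformly in $v$.

(iii) Let $l\equiv\lfloor\eta h/4\rfloor$ and $\delta\equiv\|D^\circ\|_\HS/\sqrt l=\op(1)$. At most $l$ eigenvalues of $D^\circ$ exceed $\delta$ in modulus. Hence $|\|G_{A^\circ}v\|^2-\|Gv\|^2|\le\delta\|Gv\|^2$ on a subspace of codimension $l$. For $l<j\le m$ we have $\lambda\le\g_j$, so the min-max principle gives
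\[
\g_{j+l}(A^\circ)\le(1+2\delta)\g_j,\qquad\g_{j-l}(A^\circ)\ge(1-2\delta)\g_j .
\]
The ratio $(h-l)/(r+l)$ has a limit above $1$. By (C2), there is $\rho<1$ with $\g_{h-l}\le\rho^3\g_{r+l}$ for large $n$. Take $t\equiv\g_{h-l}/\rho$. Apply the first bound with $j=h-l$, and the second with $j=r+l$ and $j=m$.

(iv) Both operators have norm at most one with probability tending to one, and $\Gamma$ has dense range. It therefore suffices to take $\beta=\Gamma u$. Then $\|tB_r^{-1}\Gamma u\|\le(t+\|B-\Gamma\|)\|u\|$ and $\|Q_j(B)\Gamma u\|\le(\g_{j+1}+2\|B-\Gamma\|)\|u\|$.
\end{proof}

We work from now on on the event in (iii). There, for $j\le m/2$ and $v\in\HH$,
\begin{equation}\label{bd}
\|G_BB_j^{-1}G_B\|\le3,\qquad\|GB_j^{-1}G\|=\Op(1),\qquad\|G_BP_j(B)v\|^2\le3\|B^{1/2}v\|^2 .
\end{equation}
Parts (i) and (iv) also give, when $g\to\infty$,
\begin{equation}\label{F}
\|G^{-1}F\|^2=\op(h/n).
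\end{equation}
Call a $\G$-measurable operator $T$ from $\HH$ into a Hilbert space \emph{thin} if $\|T\|=\Op(1)$ and $\|T\|_\HS^2=\op(h)$.

\begin{lem}\label{l2}
The operator $R^\circ\equiv G\{(A_h^\circ)^{-1}-\Gamma_h^{-1}\}G$ is thin.
\end{lem}

\begin{proof}
The norm bound is in \eqref{bd}. Let $(\hat\g_j,\hat\phi_j)$ be a complete orthonormal eigensystem of $B=A^\circ$. Put $a_j\equiv\hat\g_j+\lambda$, $b_l\equiv\g_l+\lambda$ and $c_{jl}\equiv\ip{\hat\phi_j}{\phi_l}$. In the bases $(\hat\phi_j)$ and $(\phi_l)$, the operator $G_B^{-1}(B-\Gamma)G^{-1}=G_B^{-1}GD^\circ$ has entries
\[
e_{jl}=(a_j-b_l)(a_jb_l)^{-1/2}c_{jl},
\]
and $\sum e_{jl}^2=\op(h)$ by Lemma~\ref{l1}(i)--(ii).

If $l\le r$ and $j>h$, then $\hat\g_j\le\rho\g_l$ and $\lambda\le\g_l$, so $c_{jl}^2\le4(1-\rho)^{-2}e_{jl}^2$. Hence $\sum_{l\le h<j}c_{jl}^2\le h-r+\op(h)$. Since $\eta$ is arbitrary,
\begin{equation}\label{cross}
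\sum_{j\le h<l}c_{jl}^2=\sum_{l\le h<j}c_{jl}^2=\op(h).
\end{equation}
The first equality holds because both sums equal $h-\sum_{j,l\le h}c_{jl}^2$.

The operator $G_B(B_h^{-1}-\Gamma_h^{-1})G$ has entries $(a_jb_l)^{1/2}(1_{j\le h}/\hat\g_j-1_{l\le h}/\g_l)c_{jl}$. We have $a_j\le3\hat\g_j$ for $j\le h$ and $b_l\le2\g_l$ for $l\le h$. If both indices are at most $h$, the entry is at most $6|e_{jl}|$ in modulus. If exactly one is, its square is at most
\[
9(a_j/b_l+b_l/a_j)c_{jl}^2=9(2c_{jl}^2+e_{jl}^2).
\]
The other entries vanish. Sum the squares, use \eqref{cross}, and multiply the operator on the left by $GG_B^{-1}$.
\end{proof}

\begin{lem}\label{l3}
If $T$ is thin, then $n^{-1}\sum_iw_i^\circ\e_i^2\|T\tilde Z_i^\circ\|^2=\op(h)$, and
\[
\|TG^{-1}V\|^2=\op(h/n)\qquad\text{for }V\in\{U,\ U^*,\ P_g(A)U\}.
\]
\end{lem}

\begin{proof}
Put $u_i\equiv(1+w_i^{*2})\sigma_i^2$. Suppose that random $q_i\ge0$ satisfy $n^{-1}\sum q_i=\op(h)$ and $q_i\le K_n(1+\|Z_i\|^2)$ for all $i$, with $K_n=\Op(1)$. We claim that
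\begin{equation}\label{ui}
n^{-1}\textstyle\sum_iu_iq_i=\op(h).
\end{equation}
Indeed, the left side is at most $Mn^{-1}\sum q_i+K_nn^{-1}\sum u_i1_{u_i>M}(1+\|Z_i\|^2)$. The variables $u_1$ are tight and the variables $u_1(1+\|Z_1\|^2)/h$ are uniformly integrable. So the mean of the last average, divided by $h$, tends to zero as $M\to\infty$, uniformly in $n$.

Take $q_i=\|T\tilde Z_i^\circ\|^2$. Since $G^{-1}AG^{-1}\preceq I+D$,
\[
\frac1n\sum_iq_i\le\|T\|_\HS^2+\|T\|\|T\|_\HS\|D\|_\HS+\|T(\bar Z^\circ-\bar Z)\|^2=\op(h).
\]
Given $\G$, the means of $n^{-1}\sum w_i^\circ\e_i^2q_i$ and of $n\|TG^{-1}U^\circ\|^2$ are at most $n^{-1}\sum u_iq_i$. By \eqref{ui}, only $V=P_g(A)U$ remains.

Let $H$ be the $n\times n$ matrix with entries $n^{-1}\ip{\tilde X_i}{A_g^{-1}\tilde X_l}$. It is an orthogonal projection of rank $g$, and $nH_{ii}\le\|GA_g^{-1}G\|\|\tilde Z_i\|^2$. Define $L:\mathbb R^n\to\HH$ by $La=n^{-1/2}\sum a_i\tilde Z_i$. With $\boldsymbol\e=(\e_i)_{i\le n}$,
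\[
\sqrt n\,G^{-1}P_g(A)U=LH\boldsymbol\e,\qquad LL^\top\preceq I+D .
\]
Split the singular value decomposition as $L=L_1+L_2$, where $L_2$ carries the squared singular values above $2$.

Let $H_i$ be the $i$-th column of $H$, and put $q_i=n\|TL_1H_i\|^2$. Then $n^{-1}\sum q_i\le2\|T\|_\HS^2$ and $q_i\le2\|T\|^2nH_{ii}$. By \eqref{ui}, $\E[\|TL_1H\boldsymbol\e\|^2|\G]=n^{-1}\sum\sigma_i^2q_i=\op(h)$.

Under (C4)(a), $L_2=0$ with probability tending to one. Assume (C4)(b). If the $j$-th squared singular value of $L$ exceeds $2$, it is at most twice the $j$-th largest eigenvalue of $D$. Hence $\|L_2^\top L_2\|_\HS\le2\|D\|_\HS=\Op(h/\sqrt n)$. With $\Sigma\equiv\operatorname{diag}(\sigma_i^2)$, for every $M$,
\[
\|H\Sigma H\|_\HS^2\le\sum_iH_{ii}\sigma_i^4\le Mg+\sum_i\sigma_i^41_{\sigma_i^4>M}.
\]
Since $g=o(n)$ and $\E\sigma^4(X)<\infty$, this shows $\|H\Sigma H\|_\HS^2=\op(n)$. Therefore
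\[
\E[\|L_2H\boldsymbol\e\|^2|\G]=\tr(L_2^\top L_2H\Sigma H)=\Op(h/\sqrt n)\,\op(\sqrt n)=\op(h).\qedhere
\]
\end{proof}

\begin{lem}\label{l4}
(i) With $r$ as in Lemma~\ref{l1} and any $j\le r$, $\|G_BQ_h(B)P_j(B')\beta\|^2=\op(h/n)$.

(ii) Under (C5), $\|\Gamma^{1/2}Q_h(A)\beta\|^2+\|A^{1/2}Q_h(A)\beta\|^2=\op(h/n)$.
\end{lem}

\begin{proof}
(i) Write $Q=Q_h(B)$, $J=(B'_r)^{-1}$ and $v=P_j(B')\beta$. Since $v=B'Jv$, we have $Qv=(BQ)QJv-Q(B-B')Jv$. As $\|BQ\|\le t$ and $\|tJ\|\le\rho$, iteration gives
\[
Qv=-\sum_{l\ge1}(BQ)^{l-1}Q(B-B')J^lv .
\]
Also $\|G_BQy\|\le(t+\lambda)\|G_B^{-1}y\|\le2t\|G_B^{-1}y\|$ for every $y$. Hence
\[
\|G_BQv\|\le\frac2{1-\rho}\,\|G_B^{-1}(B-B')\|\,\|tJ\beta\|=\Op(\sqrt{h/n})\,\op(1)
\]
by Lemma~\ref{l1}.

(ii) Take $\eta<1-\theta$ and write $\beta=P_r(\Gamma)\beta+y$. Part (i) and Lemma~\ref{l1}(ii) handle the first term. For the second, $\E\|A^{1/2}y\|^2\le\|\Gamma^{1/2}y\|^2=o(h/n)$ by (C5). Now $\|A^{1/2}Q_h(A)y\|\le\|A^{1/2}y\|$, and by \eqref{bd},
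\[
\|\Gamma^{1/2}Q_h(A)y\|\le\|\Gamma^{1/2}y\|+\|GP_h(A)y\|\le\|\Gamma^{1/2}y\|+\Op(1)\|A^{1/2}y\|.\qedhere
\]
\end{proof}

\section{Proof of the CLT}\label{aB}

Write $s\equiv s_h(X_0)$ and $\chi_i\equiv\e_i\ip{X_i}{\Gamma_h^{-1}X_0}$. Given $X_0$, the $\chi_i$ are iid with mean zero and variance $s$. For random vectors $b_i$ independent of $X_0$, we have $\E[\ip{b_i}{X_0}^2|b_i]=\|\Gamma^{1/2}b_i\|^2\le\|Gb_i\|^2$. With \eqref{mom} this gives
\begin{equation}\label{new}
\sum_i\ip{b_i}{X_0-\bar X^\circ}^2=\Op\Big(\sum_i\|Gb_i\|^2\Big).
\end{equation}

\begin{lem}\label{l5}
Under (C3), the law of $\sqrt{n/s}\,\bar\chi$ given $X_0$ converges to the standard normal law in probability. Moreover,
\[
\max_i\chi_i^2=\op(ns),\qquad\bar\chi^\circ=\op(\sqrt s),\qquad n^{-1}\textstyle\sum_iw_i^\circ\chi_i^2=s\{1+\op(1)\}.
\]
\end{lem}

\begin{proof}
We have $\chi_1^2\le4\e_1^2\|Z_1\|^2\|Z_0\|^2$ and $\E[\chi_1^2|X_1,\e_1]\le2\e_1^2\|Z_1\|^2$. Let $\mathcal E\equiv\{s\ge h/M,\ \|Z_0\|^2\le Mh\}$. Its probability is close to one for large $M$ and $n$. On $\mathcal E$, the inequality $\chi_1^2>\delta ns$ forces $\zeta\equiv\e_1^2\|Z_1\|^2/h>\delta n/(4M^2h)$. Hence, for each $\delta>0$,
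\[
\E\big[1_{\mathcal E}\,s^{-1}\chi_1^21\{\chi_1^2>\delta ns\}\big]\le2M\,\E\big[\zeta\,1\{\zeta>\delta n/(4M^2h)\}\big]\to0,
\]
because $\zeta$ is uniformly integrable and $n/h\to\infty$. So Lindeberg's condition holds given $X_0$, in probability. Along almost surely convergent subsequences, it yields the CLT, the bound on the maximum, and the law of large numbers for $\chi_i^2/s$. The bootstrap variance of $n^{-1}\sum w_i^*\chi_i^2/s$ is at most $\sum\chi_i^4/(ns)^2=\op(1)$. Finally, $\E[(\bar\chi^\circ)^2|X_0]\le2s/n$.
\end{proof}

The next lemma treats the sample and bootstrap scalings together. Put $x\equiv X_0-\bar X^\circ$ and
\[
\hat\e_i^\circ\equiv Y_i-\hat\mu_k^\circ(X_i),\qquad\hat\chi_i^\circ\equiv\hat\e_i^\circ\ip{\tilde X_i^\circ}{(A_h^\circ)^{-1}x}.
\]
Then $\hat s_h^\circ(X_0)$ is the variance of the $\hat\chi_i^\circ$ under the weights $w_i^\circ/n$.

\begin{lem}\label{l6}
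Assume (C3) and (C6), and in the bootstrap case $g\to\infty$. Then
\[
n^{-1}\textstyle\sum_iw_i^\circ(\hat\chi_i^\circ-\chi_i)^2=\op(h),\qquad\hat s_h^\circ(X_0)/s\xrightarrow{\pr}1 .
\]
\end{lem}

\begin{proof}
Standard deviation is a seminorm, so the second claim follows from the first, Lemma~\ref{l5} and (C3). To prove the first, write $B=A^\circ$ and
\begin{align*}
\hat\chi_i^\circ-\chi_i={}&(\hat\e_i^\circ-\e_i)\ip{\tilde X_i^\circ}{B_h^{-1}x}+\e_i\ip{\tilde X_i^\circ}{(B_h^{-1}-\Gamma_h^{-1})x}\\
&-\e_i\{\ip{\bar X^\circ}{\Gamma_h^{-1}x}+\ip{X_i}{\Gamma_h^{-1}\bar X^\circ}\}.
\end{align*}
The last term is at most $2|\e_i|\|\bar Z^\circ\|(\|G^{-1}x\|+\|Z_i\|)$ in modulus, so its weighted mean square is $\Op(h^2/n)$. By \eqref{new}, that of the second term is $\Op(n^{-1}\sum w_i^\circ\e_i^2\|R^\circ\tilde Z_i^\circ\|^2)$. This is $\op(h)$ by Lemmas~\ref{l2} and~\ref{l3}.

For the first term, put $\ell_i\equiv\|G_B^{-1}\tilde X_i^\circ\|^2$. Then $\ell_i\le\|G_B^{-1}G\|^2\|\tilde Z_i^\circ\|^2$. Also $\ell_i\le n$ whenever $w_i^\circ\ge1$, since then $\tilde X_i^\circ\otimes\tilde X_i^\circ\preceq nB$. By \eqref{new} and \eqref{bd}, it suffices to show that $n^{-1}\sum w_i^\circ\ell_i(\hat\e_i^\circ-\e_i)^2=\op(h)$. Here
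\[
\hat\e_i^\circ-\e_i=-\bar\e^\circ-\ip{\tilde X_i^\circ}{\hat\beta_k^\circ-\beta},
\]
and $\bar\e^\circ$ contributes $\Op(h/n)$. It remains to prove $[\hat\beta_k^\circ-\beta]^2=\op(h)$ for the seminorm
\[
[v]^2\equiv\frac1n\sum_iw_i^\circ\ell_i\ip{\tilde X_i^\circ}{v}^2 .
\]
Uniformly in $v$, we have $[v]^2\le\Op(h)\|v\|^2$. By Lemma~\ref{l1}(iv), the first terms of \eqref{d1} and \eqref{d2} with $j=k$ are within $\op(1)$ of $\beta$. So we need only show that $[B_k^{-1}V]^2=\op(h)$ for $V\in\{U,U^*,P_g(A)U,F\}$.

Suppose $k\le m/2$. Define $T:\HH\to\mathbb R^n$ by $(Tz)_i=n^{-1}(w_i^\circ\ell_i)^{1/2}\ip{\tilde X_i^\circ}{B_k^{-1}Gz}$. Then $[B_k^{-1}V]^2=n\|TG^{-1}V\|^2$. The two bounds on $\ell_i$ give
\[
\|Tz\|^2\le\ip{GB_k^{-1}Gz}{z},\qquad\|T\|_\HS^2\le\Op(1)\,n^{-2}\sum_iw_i^\circ\|\tilde Z_i^\circ\|^4=\Op(h^2/n).
\]
Thus $T$ is thin, and Lemma~\ref{l3} and \eqref{F} give the claim.

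Along the remaining $n$, we have $k>m/2$ and $k^2/n\to0$. Let $G'\equiv(\Gamma+\g_{2k}I)^{1/2}$. Lemma~\ref{l1} and \eqref{mom} apply at level $k$, and $\|G'^{-1}(A-\Gamma)G'^{-1}\|=\op(1)$. As $P_g(A)$ commutes with $A+\g_{2k}I$, it follows that $\|G'^{-1}P_g(A)G'\|=\Op(1)$. So $\|G'^{-1}V\|^2=\Op(k/n)$ for each of the four vectors $V$. By \eqref{bd} at level $k$,
\[
[B_k^{-1}V]^2\le\Op(k/n)\,\frac1n\sum_iw_i^\circ\|\tilde Z_i^\circ\|^2\|G'^{-1}\tilde X_i^\circ\|^2=\Op(hk^2/n)=\op(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We have $\hat\mu_h(X_0)-\mu(X_0)=\bar\e+\ip{\hat\beta_h-\beta}{X_0-\bar X}$. By \eqref{d1}, \eqref{mom} and \eqref{bd},
\[
|\bar\e|+|\ip{\hat\beta_h-\beta}{\bar X}|\le|\bar\e|+\|\beta\|\|\bar X\|+\|GA_h^{-1}U\|\|\bar Z\|=\Op(n^{-1/2}+h/n)=\op(\sqrt{h/n}).
\]
Next,
\[
\hat\beta_h-\beta-\Gamma_h^{-1}U=G^{-1}RG^{-1}U-Q_h(A)\beta .
\]
This vector is independent of $X_0$. By Lemmas~\ref{l2}, \ref{l3} and~\ref{l4}(ii), its image under $\Gamma^{1/2}$ has norm $\op(\sqrt{h/n})$. Finally,
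\begin{equation}\label{lin}
\ip{\Gamma_h^{-1}U^\circ}{X_0}=\bar\chi^\circ-\bar\e^\circ\ip{\Gamma_h^{-1}\bar X^\circ}{X_0}=\bar\chi^\circ+\Op(\sqrt h/n).
\end{equation}
Hence $\hat\mu_h(X_0)-\mu(X_0)=\bar\chi+\op(\sqrt{h/n})$. Part (i) follows from (C3), Lemma~\ref{l5} and P\'olya's theorem. Part (ii) follows from Lemma~\ref{l6}.
\end{proof}

\section{Proofs for the bootstrap}\label{aC}

\begin{proof}[Proof of Theorem~\ref{t2}]
By \eqref{d1} and \eqref{d2},
\begin{align*}
G\{\hat\beta_h^*-\hat\beta_g-\Gamma_h^{-1}(U^*-U)\}={}&R^*G^{-1}(U^*-U)+(R^*-R)G^{-1}P_g(A)U\\
&+G\{A_h^{-1}P_g(A)-A_g^{-1}\}U+G(A_h^*)^{-1}F-GQ_h(A^*)P_g(A)\beta .
\end{align*}
We show that each term has norm $\op(\sqrt{h/n})$. For the first two, use Lemmas~\ref{l2} and~\ref{l3}. The operator $G\{A_h^{-1}P_g(A)-A_g^{-1}\}G$ vanishes if $g\le h$. Otherwise it has rank $g-h=o(h)$ and norm $\Op(1)$. It is therefore thin, and Lemma~\ref{l3} handles the third term. For the fourth, use \eqref{bd} and \eqref{F}.

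For the last term, take $\eta<1-\theta$ and $j\equiv\min(g,r)$, and write $P_g(A)\beta=P_j(A)\beta+y$. Lemma~\ref{l4}(i), with $(B,B')=(A^*,A)$, and Lemma~\ref{l1}(ii) handle $P_j(A)\beta$. The vector $y$ is zero if $g\le r$, and equals $P_g(A)Q_r(A)\beta$ otherwise. It depends only on the data, and $\E^*A^*\preceq A$. Hence
\[
\E^*\|G_{A^*}Q_h(A^*)y\|^2\le\E^*\|G_{A^*}y\|^2\le\|G_Ay\|^2\le3\|A^{1/2}Q_r(A)\beta\|^2=\op(h/n).
\]
The last step is Lemma~\ref{l4}(ii) at level $r$, where (C5) holds because $\theta/(1-\eta)<1$. Lemma~\ref{l1}(ii) completes the bound.

Now
\[
\hat\mu_h^*(X_0)-\hat\mu_g(X_0)=\bar Y^*-\bar Y-\ip{\hat\beta_g}{\bar X^*-\bar X}+\ip{\hat\beta_h^*-\hat\beta_g}{X_0-\bar X^*}.
\]
The first two terms together are $\Op(n^{-1/2}+h/n)$, as in the proof of Theorem~\ref{t1}. We have shown that $\|G(\hat\beta_h^*-\hat\beta_g)\|=\Op(\sqrt{h/n})$, so $\ip{\hat\beta_h^*-\hat\beta_g}{\bar X^*}=\Op(h/n)$. With \eqref{lin},
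\[
\hat\mu_h^*(X_0)-\hat\mu_g(X_0)=\bar\chi^*-\bar\chi+\op(\sqrt{h/n}).
\]
Given the data and $X_0$, $\bar\chi^*$ is the mean of $n$ independent draws from $\{\chi_i\}$. By Lemma~\ref{l5}, these draws have variance $s\{1+\op(1)\}$, and $\max_i|\chi_i-\bar\chi|=\op(\sqrt{ns})$. By the Lindeberg--Feller theorem along subsequences, the conditional law of $\sqrt{n/s}(\bar\chi^*-\bar\chi)$ converges to the standard normal law in probability. Lemma~\ref{l6} gives $\tilde s/s\xrightarrow{\pr}1$ for both choices of $\tilde s$. The result follows from (C3), Theorem~\ref{t1} and P\'olya's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Since $g\le h$, we have exactly $\hat\mu_h^\dagger(X_0)-\hat\mu_g(X_0)=n^{-1}\sum\omega_i(\hat\e_i+\hat\chi_i)$. Its difference from $n^{-1}\sum\omega_i\chi_i$ has conditional variance $\op(h/n)$, by Lemma~\ref{l6} and the bound $\sum\hat\e_i^2\le\sum Y_i^2=\Op(n)$. By Lemma~\ref{l5}, the coefficients $\chi_i/\sqrt{ns}$ are uniformly negligible and their squares sum to $1+\op(1)$. Conclude as in the previous proof.
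\end{proof}

\section{Proofs of Proposition~\ref{p1} and Example~\ref{ex}}\label{aD}

\begin{proof}[Proof of Proposition~\ref{p1}]
Here $s$ is chi-square with $h$ degrees of freedom, so $s/h\xrightarrow{\pr}1$. Let $x=X_0-\bar X$, and let $S_n$ be the statistic in Theorem~\ref{t1}(i). Given $X_0,\dots,X_n$, it is normal with
\[
\text{mean }-\sqrt{n/s}\,\ip{Q_h(A)\beta}{x}\qquad\text{and variance }\{1+\ip{A_h^{-1}x}{x}\}/s .
\]
Let $N$ be an independent standard normal variable. We show that $\pr(|S_n|\le1)$ does not converge to $\pr(|N|\le1)$.

(i) Conditions (C1), (C2) and (C4)(b) hold. By Lemma~\ref{l2} and \eqref{new}, $|\ip{(A_h^{-1}-\Gamma_h^{-1})x}{x}|\le\|RG^{-1}x\|\|G^{-1}x\|=\op(h)$. So the conditional variance is $1+\op(1)$. The conditional mean is $\{1+\op(1)\}b+\op(1)$, where $b\equiv-\sqrt{n/h}\,\ip{Q_h(A)\beta}{X_0}$. Given $X_1,\dots,X_n$, the variable $b$ is centered normal with variance $(n/h)\|\Gamma^{1/2}Q_h(A)\beta\|^2$.

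Put $j\equiv\lfloor\theta h\rfloor$ and take $m\ge2j$. Lemma~\ref{l4}(i) at level $j$, with $(B,B')=(\Gamma,A)$, gives
\[
\|\Gamma^{1/2}Q_h(A)\beta\|\ge\|\Gamma^{1/2}Q_j(\Gamma)\{\beta-P_h(A)\beta\}\|\ge\|\Gamma^{1/2}Q_j(\Gamma)\beta\|-\op(\sqrt{h/n}).
\]
Along a subsequence, the variance of $b$ thus exceeds some $c_0>0$ with probability tending to one. Along it,
\[
\pr(|S_n|\le1)=\pr(|b+N|\le1)+o(1)\le\pr(\sqrt{1+c_0}\,|N|\le1)+o(1).
\]

(ii) Write $P=P_h(\Gamma)$, $Q=I-P$ and $\hat Q=Q_h(A)$. Let $u$ in the range of $P$ solve $PAu=Px$, and put $q\equiv\ip{u}{x}=\ip{Au}{u}$. By the law of Hotelling's statistic, $q/(n+1)$ is a ratio of independent chi-square variables with $h$ and $n-h$ degrees of freedom. Hence $q/h\xrightarrow{\pr}1/(1-c)$. The smallest eigenvalue of an $h$-dimensional standard Wishart matrix with $n-1$ degrees of freedom, divided by $n$, converges to $(1-\sqrt c)^2$ \cite{S85}. Therefore $\|u\|^2=\Op(h/\g_h)$.

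By the min-max principle, $\g_{h+1}(A)\le\|QAQ\|\le\tr(QAQ)=\Op(\sum_{j>h}\g_j)=\op(\g_h)$. Since $x=Au-QAu+Qx$,
\[
\|\hat Qx\|\le2\|QAQ\|^{1/2}\sqrt q+\|Qx\|=\op(\sqrt{h\g_h}).
\]
Every $v$ in the range of $P_h(A)$ satisfies $\ip{A_h^{-1}x}{x}\ge2\ip{v}{x}-\ip{Av}{v}$. Taking $v=P_h(A)u$ gives
\[
\ip{A_h^{-1}x}{x}\ge q-2\ip{u}{\hat Qx}=q-\op(h).
\]
The conditional variance of $S_n$ is thus at least $1/(1-c)-\op(1)$, and its conditional mean is zero. So $\limsup\pr(|S_n|\le1)\le\pr(|N|\le\sqrt{1-c})$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex}]
In any model with bounded $\E\xi_j^4$ and $\E\sigma^4(X)<\infty$, the Cauchy--Schwarz inequality and dominated convergence give
\[
\sup_j\E[\e^2\xi_j^21_{\e^2>M}]\le\sup_j\|\xi_j^2\|_{L^2}\,\big\|\E[\e^21_{\e^2>M}|X]\big\|_{L^2}\to0\qquad(M\to\infty).
\]
For fixed $M$, the variables $\e^2\xi_j^21_{\e^2\le M}$ are bounded in $L^2$. So (C1) holds.

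In the example, put $K\equiv\sum_j\g_j\rho_j^2$. Then $\E\xi_j^4=3\E\xi^4$ and $\E\sigma^4(X)\le3K^2\E\xi^4$, which gives (C1). Also $\E|\ip{X}{v}|=\sqrt{2/\pi}\,\E|\xi|\,\|\Gamma^{1/2}v\|$, which gives (C4)(b). Summing the gaps gives $\g_j\asymp j^{1-a}$ and $\g_j-\g_{\lceil cj\rceil}\asymp\g_j$, and hence (C2). Let $\xi_{0j}$ be the scores of $X_0$. By sign symmetry,
\[
s_h(X_0)=\sum_{j\le h}\E[\sigma^2(X)\xi_j^2]\,\xi_{0j}^2\ge K\sum_{j\le h}\xi_{0j}^2 .
\]
Since $\xi\ne0$ almost surely, (C3) follows from the law of large numbers. Finally, $\sum_{j>\theta h}\g_j\ip{\beta}{\phi_j}^2\asymp h^{2-a-2b}$, so (C5) is equivalent to $n=o(h^{a+2b-1})$.
\end{proof}

\end{document}
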